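\documentclass[a4paper,11pt]{amsart}
\usepackage{mathtools,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\boldsymbol{\varepsilon}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\mot}{\mathfrak{m}}
\newcommand{\ad}{\operatorname{ad}}
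\newcommand{\GL}{\mathrm{GL}}

\keywords{Multiple $T$-values, motivic multiple zeta values, Dickson invariants}
\subjclass[2010]{11M32}

\title[Multiple zeta values and multiple $T$-values]
{Multiple zeta values in the span of multiple $T$-values of arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaneko and Tsumura predicted that every multiple zeta value is a rational linear
combination of their multiple $T$-values. We prove a part of this prediction in
every depth. For each $r$, the span of the $T$-values of depth $r$ contains,
asymptotically in the weight, at least the fraction $2^r/(3^r-1)$ of the
generators of length $r$ of the algebra of motivic multiple zeta values.
We also show that the Galois conjugates of the motivic $T$-values span all motivic
alternating multiple zeta values. The full prediction remains open.
\end{abstract}

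\maketitle

\section{Introduction}
The \emph{multiple $T$-values} of M.~Kaneko and H.~Tsumura \cite{KT} are the sums
\[T(k_1,\ldots,k_r)\coloneqq 2^r
\sum_{\substack{0<m_1<\cdots<m_r\\ m_i\equiv i\bmod 2}}
\frac{1}{m_1^{k_1}\cdots m_r^{k_r}},\]
which arise by prescribing the parities of the variables in the multiple zeta values
\[\zeta(k_1,\ldots,k_r)\coloneqq\sum_{0<m_1<\cdots<m_r}
\frac{1}{m_1^{k_1}\cdots m_r^{k_r}}.\]
Here $k_1,\ldots,k_r$ are positive integers with $k_r>1$. Their sum is the
\emph{weight}, and $r$ is the \emph{depth}. Numerical experiments led Kaneko and
Tsumura to predict that the second family lies in the $\Q$-span of the first.
Let $\calT_k$ and $\calZ_k$ be the spans of the motivic lifts of these numbers in
weight $k$. The motivic form of the prediction is
\begin{equation}\label{eq:conj}
\calZ_k\subset\calT_k\qquad\text{for all }k.
\end{equation}

The analogous inclusion for Hoffman's $t$-values, in which all $m_i$ are odd,
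is a theorem of Murakami \cite{Mu}. For the $T$-values, the published results known
to us concern depth at most three, up to duality, or else special sums which reduce
to single zeta values; see \cite{KT,Mu,XZ2}. In fact it is expected
that, up to duality, no individual $T$-value of larger depth lies in $\calZ_k$
\cite{KT,XZ2}. Thus one has to look for linear combinations.

\bigskip

We do not prove \eqref{eq:conj} in full, but we prove a positive proportion of it in
every depth. To make this precise, recall Brown's theorem \cite{Br1} that
\[\calZ\coloneqq\bigoplus_k\calZ_k\cong\Q\langle f_3,f_5,f_7,\ldots\rangle\otimes\Q[f_2],\]
where the first factor is a shuffle algebra and $f_n$ has weight $n$.
This is a polynomial ring, whose generators other than $f_2$ are graded by the
length of words. For fixed $r\geq 2$ and $k\equiv r\bmod 2$, the number of generators
of length $r$ and weight $k$ is
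\begin{equation}\label{eq:total}
\frac{k^{r-1}}{2^{r-1}r!}+O(k^{r-2}).
\end{equation}
The inclusion \eqref{eq:conj} says that all of them can be chosen in $\calT_k$.
We show (Corollary \ref{cor:main}) that at least
\begin{equation}\label{eq:main}
\frac{2^r}{3^r-1}\cdot\frac{k^{r-1}}{2^{r-1}r!}-O(k^{r-2})
\end{equation}
of them can be chosen to be linear combinations of $T$-values of depth $r$.
This is the case $p=3$ of Theorem \ref{thm:main}, which treats any odd prime $p$:
if we keep only the letters $f_n$ with $n\equiv1\bmod(p-1)$, the proportion becomes
$(p-1)^r/(p^r-1)$, which tends to $1$ as $p\to\infty$.
From \eqref{eq:main} we deduce that, for every $\delta>0$,
\begin{equation}\label{eq:growth}
\dim_\Q(\calT_k\cap\calZ_k)\geq\exp(k^{1-\delta})\qquad\text{for all large }k.
\end{equation}
The bound \eqref{eq:main} holds equally for any other prescribed sequence of
parities, for instance for the multiple $S$-values of Xu and Zhao \cite{XZ1}.

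\bigskip

In \S2 we describe how the motivic Galois group acts on the generating series of
our values. In \S3 we reduce this action modulo $p$, where it no longer depends on
the parities, and estimate its rank by using the invariants of $\GL_r(\F_p)$.
The results above are deduced in \S4. Appendix A contains a complement with no error
term: every motivic alternating multiple zeta value, and hence every element of
$\calZ$, is a linear combination of Galois conjugates of motivic $T$-values.

\section{Motivic $T$-values and the derivations $\partial_n$}

Let $\calH=\bigoplus_k\calH_k$ be the graded $\Q$-algebra of motivic alternating
multiple zeta values. It is spanned by the motivic iterated integrals
$I^\mot(0;a_1,\ldots,a_k;1)$ with $a_i\in\{0,1,-1\}$, which the period homomorphism
$\calH\to\R$ sends to the (regularized) integrals
\[\int_{0<t_1<\cdots<t_k<1}\frac{dt_1}{t_1-a_1}\cdots\frac{dt_k}{t_k-a_k}.\]
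Those with all $a_i\in\{0,1\}$ span the subalgebra $\calZ$. We collect them in the series
\[\Phi\coloneqq\sum_{k\geq0}\ \sum_{a_1,\ldots,a_k}
I^\mot(0;a_1,\ldots,a_k;1)\,e_{a_1}\cdots e_{a_k}\]
in non-commuting letters $e_0,e_1,e_{-1}$. The \emph{depth} of a word is the number of
its letters different from $e_0$. We use the following three facts, due to Goncharov,
Deligne and Brown \cite{Go,DG,De,Br1}; see \cite{Gl} for an account which covers both
$\calZ$ and $\calH$.

\begin{enumerate}
\item[(F1)] The coefficients of $\Phi$ satisfy the shuffle product formula.
Those of $e_0$ and $e_1$ vanish, and that of $e_{-1}$ is $\log^\mot2$.
For $n\geq2$, the coefficients of $e_1e_0^{n-1}$ and $e_{-1}e_0^{n-1}$ are
$-\zeta^\mot(n)$ and $(1-2^{1-n})\zeta^\mot(n)$, respectively.

\item[(F2)] There is an isomorphism of graded algebras
\[\calH\cong\Q\langle f_1,f_3,f_5,\ldots\rangle\otimes\Q[f_2]\]
which turns the motivic coaction into deconcatenation of words, and under which
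$\calZ$ is the span of the monomials without $f_1$. For odd $n\geq3$, the element
$\zeta^\mot(n)$ is a nonzero multiple of $f_n$.
\end{enumerate}

We fix such an isomorphism, scaled so that $\zeta^\mot(n)=2^{n-1}f_n$ for odd
$n\geq 3$. For odd $n\geq1$, let $\partial_n$ be the $\Q[f_2]$-linear map which removes
the first letter of a word if this letter is $f_n$, and kills all other words.
It is a derivation of $\calH$ lowering the weight by $n$. The $\partial_n$ freely
generate the graded Lie algebra of the unipotent part of the motivic Galois group.

Applying $\partial_n$ to the coefficients of the degree $n$ part of $\Phi$ gives
a polynomial $\sigma_n\in\Q\langle e_0,e_1,e_{-1}\rangle$. Let $\bar\sigma_n$ be
obtained from it by interchanging $e_1$ and $e_{-1}$, and let $D_n$ be the
derivation, for the concatenation product, such that
\[D_n(e_0)=0,\qquad D_n(e_1)=[\sigma_n,e_1],\qquad D_n(e_{-1})=[\bar\sigma_n,e_{-1}].\]
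It is extended $\calH$-linearly to series with coefficients in $\calH$.

\begin{enumerate}
\item[(F3)] We have $\partial_n\Phi=S_n(\Phi)$, where
$S_n(X)\coloneqq D_n(X)+X\sigma_n$.
\end{enumerate}

This is the usual infinitesimal coaction formula, written for the generating series.
Indeed, in that formula a subword $w$ cut out between the labels $a$ and $b$ contributes
the coefficient of $w$ in $\sigma^{(b)}-\sigma^{(a)}$, where $\sigma^{(0)}=0$,
$\sigma^{(1)}=\sigma_n$ and $\sigma^{(-1)}=\bar\sigma_n$.

Next we introduce letters $A,B_0,B_1$ by
\[e_0=A,\qquad e_1=-B_0-B_1,\qquad e_{-1}=-B_0+B_1,\]
so that
\[\sum_a e_a\frac{dt}{t-a}=A\frac{dt}{t}+B_0\frac{2t\,dt}{1-t^2}+B_1\frac{2\,dt}{1-t^2}.\]
The subscripts of $B$ are read modulo $2$. By an \emph{index} we mean a sequence
$\bk=(k_1,\ldots,k_r)$ of positive integers; it is \emph{admissible} when $k_r>1$.

\begin{defn}
For an index $\bk$ of depth $r$ and $\be=(\eps_1,\ldots,\eps_r)\in(\Z/2\Z)^r$,
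let $T^\mot_{\be}(\bk)\in\calH$ be the coefficient of
$B_{\eps_1}A^{k_1-1}\cdots B_{\eps_r}A^{k_r-1}$ in $\Phi$.
We write $W_{\be}(k)$ for the span of the $T^\mot_{\be}(\bk)$ with $\bk$ admissible of
weight $k$. For $\be=(1,\ldots,1)$ we write simply $T^\mot(\bk)$, and
$\calT=\bigoplus_k\calT_k$ denotes the span of $1$ and all $T^\mot(\bk)$ with
$\bk$ admissible.
\end{defn}

For admissible $\bk$, the period of $T^\mot_{\be}(\bk)$ is
\[2^r\sum_{\substack{0=m_0<m_1<\cdots<m_r\\ m_i-m_{i-1}\equiv\eps_i\bmod2}}
\frac{1}{m_1^{k_1}\cdots m_r^{k_r}},\]
a multiple mixed value in the sense of \cite{XZ1}. In particular, $T^\mot(\bk)$ has
period $T(\bk)$. By (F1), $\calT$ is a subalgebra of $\calH$, and
\begin{equation}\label{eq:depth1}
T^\mot(n)=2(1-2^{-n})\zeta^\mot(n)\qquad(n\geq2).
\end{equation}

We need only the part of $S_n$ of lowest depth. For odd $n\geq3$, put
\[c_n(0)\coloneqq1,\qquad c_n(1)\coloneqq2^n-1,\qquad
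s_{n,\eps}\coloneqq c_n(\eps)\ad(A)^{n-1}(B_\eps).\]
Define a derivation $D^0_n$ and a linear map $S^0_n$ by
\begin{equation}\label{eq:S0}
\begin{gathered}
D_n^0(A)=0,\qquad D_n^0(B_\eps)=[s_{n,0},B_\eps]+[s_{n,1},B_{\eps+1}],\\
S_n^0(X)=D_n^0(X)+X(s_{n,0}+s_{n,1}).
\end{gathered}
\end{equation}

\begin{lem}\label{lem:leading}
For odd $n\geq1$, the map $S_n$ raises the depth by at least one.
For odd $n\geq3$, the map $S_n-S_n^0$ raises it by at least two.
\end{lem}
\begin{proof}
The coefficient of $e_0^n$ in $\Phi$ is zero by (F1), so $\sigma_n$ has no term of depth
zero. This gives the first assertion.

Since $\partial_n$ kills products of elements of positive weight in $\calH_n$, the
shuffle product formula shows that $\sigma_n$ is a Lie polynomial. Its part of depth one
is therefore a combination of the two elements $\ad(e_0)^{n-1}(e_{\pm1})$.
For $n\geq 3$ we read off the coefficients from (F1), and find that this part is
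\[\ad(e_0)^{n-1}\bigl(-2^{n-1}e_1+(2^{n-1}-1)e_{-1}\bigr)=s_{n,0}+s_{n,1}.\]
For $\bar\sigma_n$ we get $s_{n,0}-s_{n,1}$. Hence
$D_n(B_0\pm B_1)\equiv[s_{n,0}\pm s_{n,1},B_0\pm B_1]$ modulo words of depth at least
three, and the second assertion follows.
\end{proof}

\section{Reduction modulo an odd prime}

From here to the end of \S4, we fix an integer $r\geq2$ and an odd prime $p$. Implied
constants may depend on both. Put
\[N_p\coloneqq\{n\in\Z\mid n>1,\ n\equiv1\bmod(p-1)\}.\]
Thus $N_3$ is the set of all odd $n\geq3$. By Fermat's theorem,
\begin{equation}\label{eq:fermat}
c_n(0)\equiv c_n(1)\equiv1\pmod p\qquad(n\in N_p).
\end{equation}
For $\bn=(n_1,\ldots,n_r)\in N_p^r$ we consider the derivation
\[\xi_\bn\coloneqq[\partial_{n_r},[\ldots,[\partial_{n_2},\partial_{n_1}]\ldots]].\]
Let $\fg_p(r,k)$ be the span of the $\xi_\bn$ with $n_1+\cdots+n_r=k$.
Its elements map $\calH_k$ to $\calH_0=\Q$, so we have a pairing
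\begin{equation}\label{eq:pairing}
\fg_p(r,k)\times\calH_k\longrightarrow\Q.
\end{equation}
Counting Lyndon words gives
\begin{equation}\label{eq:dim g}
\dim\fg_p(r,k)=\frac{k^{r-1}}{(p-1)^{r-1}r!}+O(k^{r-2})
\qquad\bigl(k\equiv r\bmod(p-1)\bigr).
\end{equation}
Our aim in this section is a lower bound for the rank of \eqref{eq:pairing} on
$W_{\be}(k)$. We express the pairing through two operators on polynomials in
$x_1,\ldots,x_r$.

\begin{defn}\label{defn:operators}
\begin{enumerate}
\item A \emph{reduction} of a list $(y_0,y_1,\ldots,y_r)$ consists of $r$ steps. At the
$j$-th step we choose a remaining entry $y_i$ with $i\neq0$ and one of its neighbours
$y_{i'}$ in the remaining list, record $d_j=y_i-y_{i'}$, and delete $y_i$.
The \emph{sign} of the reduction is $-1$ to the number of steps at which the right
neighbour was chosen. We set
\[\calE P\coloneqq\sum\operatorname{sign}\cdot P(d_1,\ldots,d_r),\]
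where the sum is over all reductions of $(0,x_1,\ldots,x_r)$.
\item Define integers $\theta_\pi$, for permutations $\pi$ of $\{1,\ldots,r\}$, by
\[[\ldots[[X_1,X_2],X_3],\ldots,X_r]=\sum_\pi\theta_\pi X_{\pi(1)}\cdots X_{\pi(r)},\]
and set
\[\Theta P\coloneqq\sum_\pi\theta_\pi P(x_{\pi^{-1}(1)},\ldots,x_{\pi^{-1}(r)}).\]
\end{enumerate}
\end{defn}

In a reduction, each deleted entry is compared with one which survives longer. Hence
$d_1,\ldots,d_r$ is a $\Z$-basis of $\Z x_1+\cdots+\Z x_r$, and both operators are integral
linear combinations of substitutions from $\GL_r(\Z)$. We also note that
\begin{equation}\label{eq:theta}
\theta_{\mathrm{id}}=1,\qquad
\theta_\pi=0\ \text{ if }\pi(1)=1\text{ and }\pi\neq\mathrm{id}.
\end{equation}

\begin{lem}\label{lem:congruence}
Let $\bn\in N_p^r$ have sum $k$, and let $\be\in(\Z/2\Z)^r$. Then the numbers
$\xi_\bn\bigl(T^\mot_{\be}(\bk)\bigr)$ are integers, and
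\[\sum_{\bk}\xi_\bn\bigl(T^\mot_{\be}(\bk)\bigr)x_1^{k_1-1}\cdots x_r^{k_r-1}
\equiv\calE\Theta\bigl(x_1^{n_1-1}\cdots x_r^{n_r-1}\bigr)\pmod p.\]
Here $\bk$ runs over all indices of weight $k$ and depth $r$, admissible or not.
\end{lem}
\begin{proof}
By (F3) we have
$\partial_{n_r}\cdots\partial_{n_1}\Phi=S_{n_1}\cdots S_{n_r}(\Phi)$.
By Lemma \ref{lem:leading}, the part of this series of degree $k$ and depth $r$ is
$S^0_{n_1}\cdots S^0_{n_r}(1)$.

For a non-commutative polynomial $X$ of depth $j$ and $\be\in(\Z/2\Z)^j$, let
$X_{\be}(y_0,\ldots,y_j)$ be the polynomial in which the coefficient of
$y_0^{a_0}\cdots y_j^{a_j}$ is the coefficient of
$A^{a_0}B_{\eps_1}A^{a_1}\cdots B_{\eps_j}A^{a_j}$ in $X$.
For example, $\ad(A)^{n-1}(B_\eps)$ corresponds to $(y_0-y_1)^{n-1}$.
If $X$ has depth $j-1$, then \eqref{eq:S0} gives
\begin{align*}
(S_n^0X)_{\be}(y_0,\ldots,y_j)
&=\sum_{i=1}^{j}c_n(\eps_i)(y_i-y_{i-1})^{n-1}
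X_{\be^{(i)}}(y_0,\ldots,\widehat{y_i},\ldots,y_j)\\
&\quad-\sum_{i=1}^{j-1}c_n(\eps_{i+1})(y_i-y_{i+1})^{n-1}
X_{\be^{(i)}}(y_0,\ldots,\widehat{y_i},\ldots,y_j).
\end{align*}
Here $\be^{(i)}$ is obtained from $\be$ by replacing $\eps_i,\eps_{i+1}$ with their sum
if $i<j$, and by omitting $\eps_j$ if $i=j$.

We apply this formula $r$ times and put $(y_0,\ldots,y_r)=(0,x_1,\ldots,x_r)$.
The terms are indexed by the reductions of this list, and all factors $c_n(\eps)$ are
integers congruent to $1$ by \eqref{eq:fermat}. Therefore
\[\sum_{\bk}\bigl(\partial_{n_r}\cdots\partial_{n_1}T^\mot_{\be}(\bk)\bigr)
x_1^{k_1-1}\cdots x_r^{k_r-1}
\equiv\calE\bigl(x_1^{n_1-1}\cdots x_r^{n_r-1}\bigr)\pmod p,\]
with integral coefficients on the left. Since
$\xi_\bn=\sum_\pi\theta_\pi\,\partial_{n_{\pi(r)}}\cdots\partial_{n_{\pi(1)}}$,
the lemma follows.
\end{proof}

Now we work over $\F_p$. Put $R\coloneqq\F_p[x_1,\ldots,x_r]$,
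$\Gamma\coloneqq\GL_r(\F_p)$ and
\[R^+\coloneqq(x_1\cdots x_r)^{p-1}\,\F_p[x_1^{p-1},\ldots,x_r^{p-1}].\]
The monomials $x_1^{n_1-1}\cdots x_r^{n_r-1}$ with $\bn\in N_p^r$ form a basis of $R^+$.
Every element of the ring of invariants $R^\Gamma$ is fixed by the diagonal matrices,
so $R^+$ is an $R^\Gamma$-module. The map $\calE\Theta\colon R^+\to R$ is
$R^\Gamma$-linear, being a combination of substitutions from $\Gamma$.

\begin{lem}\label{lem:generic rank}
Put $\rho\coloneqq\#\Gamma/\bigl(r(p^r-1)\bigr)$. There are monomials
$Q_1,\ldots,Q_\rho\in R^+$ such that $\calE\Theta Q_1,\ldots,\calE\Theta Q_\rho$ are
linearly independent over $R^\Gamma$.
\end{lem}
\begin{proof}
Let $K$ be the field of fractions of $R$, let $V=\F_px_1+\cdots+\F_px_r\subset K$, and let
$\calB$ be the set of ordered bases of $V$. Each $Q\in R$ defines a function
\[\widehat Q\colon\calB\to K,\qquad(v_1,\ldots,v_r)\mapsto Q(v_1,\ldots,v_r).\]
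The formulas of Definition \ref{defn:operators} also define $K$-linear operators $\calE$
and $\Theta$ on functions $\calB\to K$, and they are compatible with $Q\mapsto\widehat Q$.

Call two bases equivalent if they differ only by multiplying their members by elements
of $\F_p^\times$. The point $(v_1^{p-1},\ldots,v_r^{p-1})\in(K^\times)^r$ determines
the equivalence class of $(v_1,\ldots,v_r)$. By interpolation at these finitely many
points, the $K$-span of the functions $\widehat Q$, for monomials $Q\in R^+$, contains the
characteristic function $\chi_b$ of the class of any $b\in\calB$.

Fix a nonzero linear form $h\colon V\to\F_p$ and a total order on the set $V$, and put
\[\calB_1\coloneqq\bigl\{(v_1,\ldots,v_r)\in\calB\bigm|
h(v_1)=\cdots=h(v_r)=1,\ v_1=\min_iv_i\bigr\}.\]
For each basis there is exactly one linear form taking the value $1$ on all its members,
and $\Gamma$ permutes the $p^r-1$ nonzero linear forms transitively. Hence
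$\#\calB_1=\rho$. We claim that
\begin{equation}\label{eq:identity}
(\calE\Theta\chi_b)(b')=\begin{cases}1&(b=b'),\\0&(b\neq b')\end{cases}
\qquad\text{for }b,b'\in\calB_1.
\end{equation}

Write $b=(v_1,\ldots,v_r)$ and $b'=(w_1,\ldots,w_r)$. The function $\Theta\chi_b$ vanishes
on every basis which has a member in $\ker h$. All the differences $w_i-w_j$ lie in
$\ker h$. So the only reduction of $(0,w_1,\ldots,w_r)$ which can contribute is the one
which chooses the neighbour $0$ at every step. It deletes $w_1,\ldots,w_r$ in this order
and has sign $+1$. Thus
\[(\calE\Theta\chi_b)(b')=(\Theta\chi_b)(b')
=\sum_\pi\theta_\pi\,\chi_b(w_{\pi^{-1}(1)},\ldots,w_{\pi^{-1}(r)}).\]
In a nonzero term, $w_{\pi^{-1}(i)}$ is a multiple of $v_i$ for each $i$, and applying $h$
shows that it equals $v_i$. Comparing the least members we get $\pi(1)=1$. Now
\eqref{eq:theta} gives $\pi=\mathrm{id}$ and $b=b'$, which proves \eqref{eq:identity}.

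It follows that the functions $\widehat{\calE\Theta Q}$, for monomials $Q\in R^+$, span a
$K$-vector space of dimension at least $\rho$. Choose $Q_1,\ldots,Q_\rho$ for which
they are linearly independent over $K$. If $g\in R^\Gamma$, then $\widehat g$ is the
constant function with value $g$. Hence a relation $\sum_jg_j\,\calE\Theta Q_j=0$ with
$g_j\in R^\Gamma$ gives a $K$-linear relation among these functions, and all $g_j$ vanish.
\end{proof}

\begin{prop}\label{prop:rank}
For $\be\in(\Z/2\Z)^r$ and $k\equiv r\bmod(p-1)$, the rank of the pairing
\eqref{eq:pairing} on $\fg_p(r,k)\times W_{\be}(k)$ is at least
\[\frac{(p-1)\,k^{r-1}}{(p^r-1)\,r!}-O(k^{r-2}).\]
\end{prop}
\begin{proof}
By Dickson's theorem \cite{Di}, $R^\Gamma$ is a polynomial ring on homogeneous generators
of degrees $p^r-p^i$ for $0\leq i<r$. The product of these degrees is $\#\Gamma$, and their
greatest common divisor is $p-1$. So, for $m$ divisible by $p-1$, the part of
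$R^\Gamma$ of degree $m$ has dimension
\[\frac{(p-1)\,m^{r-1}}{(r-1)!\,\#\Gamma}+O(m^{r-2}).\]
We apply this with $m=k-r-\deg Q_j$ for $j=1,\ldots,\rho$. By Lemma
\ref{lem:generic rank}, the rank of $\calE\Theta$ on the part of $R^+$ of degree $k-r$ is
at least
\[\rho\cdot\frac{(p-1)\,k^{r-1}}{(r-1)!\,\#\Gamma}-O(k^{r-2})
=\frac{(p-1)\,k^{r-1}}{(p^r-1)\,r!}-O(k^{r-2}).\]
By Lemma \ref{lem:congruence}, the matrix of this map is the reduction modulo $p$ of the
integer matrix $\bigl(\xi_\bn(T^\mot_{\be}(\bk))\bigr)_{\bn,\bk}$, whose rank over $\Q$ is at
least as large. Finally, only $\binom{k-2}{r-2}=O(k^{r-2})$ of the indices $\bk$ are not
admissible, and we may discard the corresponding columns.
\end{proof}

\begin{rem}
Proving independence by reducing the depth-graded Galois action modulo a prime is
a method of Deligne \cite{De}, who used the prime $2$ for alternating values.
The recursion in the proof of Lemma \ref{lem:congruence} is the version with parities of
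the polynomial formula for the Ihara action in \cite{Br2}. The restriction to bases lying
outside a hyperplane is familiar from the theory of Steinberg modules, which were related
to multiple polylogarithms by Charlton, Radchenko and Rudenko \cite{CRR}.
\end{rem}

\section{Multiple zeta values among the $T$-values}

It remains to pass from $W_{\be}(k)$ to its intersection with $\calZ$. We show that this
costs only a number of linear conditions of lower order. Let $\calD_j\subset\calH$ be the
span of the coefficients in $\Phi$ of the words of depth at most $j$.

\begin{lem}\label{lem:ramified}
The subspace $\calD_r\cap\calZ_k$ has codimension $O(k^{r-2})$ in $\calD_r\cap\calH_k$.
\end{lem}
\begin{proof}
By (F3) and Lemma \ref{lem:leading}, we have $\partial_n\calD_j\subset\calD_{j-1}$ for all
odd $n\geq1$. Moreover $\calD_0=\Q$, and $\calD_j=0$ for $j<0$.
Suppose that a monomial $f_{n_1}\cdots f_{n_l}\otimes f_2^a$ occurs in an element
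$v\in\calD_r\cap\calH_k$. Then $\partial_{n_l}\cdots\partial_{n_1}v$ is a nonzero element of
$\calD_{r-l}$ of weight $2a$. Hence either $l<r$, or $l=r$ and $a=0$.

Let us count the monomials of this kind and of weight $k$ which contain $f_1$.
For $l<r$ there are $O(k^{l-1})$ of them, since one letter is fixed and $a$ is determined by
the weight. For $l=r$ there are $O(k^{r-2})$, since one letter is fixed and
another is determined by the weight. By (F2), $v$ lies in $\calZ$ as soon as its
coefficients on these $O(k^{r-2})$ monomials vanish.
\end{proof}

\begin{thm}\label{thm:main}
Let $r\geq2$, let $p$ be an odd prime, and let $\be\in(\Z/2\Z)^r$. For
$k\equiv r\bmod(p-1)$, the pairing
\[\fg_p(r,k)\times\bigl(W_{\be}(k)\cap\calZ_k\bigr)\longrightarrow\Q\]
has rank at least
\[\frac{(p-1)^r}{p^r-1}\,\dim\fg_p(r,k)-O(k^{r-2}).\]
\end{thm}
\begin{proof}
Since $W_{\be}(k)\subset\calD_r\cap\calH_k$, Lemma \ref{lem:ramified} shows that
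$W_{\be}(k)\cap\calZ_k$ has codimension $O(k^{r-2})$ in $W_{\be}(k)$. Restricting a pairing
to a subspace lowers its rank by at most the codimension. So the assertion follows from
Proposition \ref{prop:rank} and \eqref{eq:dim g}.
\end{proof}

The space $\fg_p(r,k)$ is dual to the space of indecomposables of length $r$ and weight $k$
in the shuffle algebra on the letters $f_n$ with $n\in N_p$. This explains the description of
Theorem \ref{thm:main} in the introduction. For $p=3$ no odd letter of $\calZ$ is lost, and we
obtain the following.

\begin{cor}\label{cor:main}
Let $r\geq2$ and $k\equiv r\bmod2$. The span of the motivic $T$-values of weight $k$ and
depth $r$ contains at least
\[\frac{2\,k^{r-1}}{(3^r-1)\,r!}-O(k^{r-2})\]
elements of $\calZ_k$ which are linearly independent modulo $\calD_{r-1}$ and products of
elements of positive weight. The same is true of $W_{\be}(k)$ for every
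$\be\in(\Z/2\Z)^r$.
\end{cor}
\begin{proof}
An element of $\fg_3(r,k)$ is a derivation lowering the weight by $k$, so it kills all
products of elements of positive weight in $\calH_k$. It also kills $\calD_{r-1}$, because
each $\partial_n$ lowers the depth. Now take $p=3$ in Theorem \ref{thm:main}.
\end{proof}

The exponent $r-1$ cannot be improved. Indeed, we saw in the proof of Lemma
\ref{lem:ramified} that the elements of $\calD_r$ involve only words of length at most
$r$, so \eqref{eq:total} is an upper bound for the number of such elements.

\begin{ex}
\begin{enumerate}
\item In even weight $k$, the algebra $\calZ$ has $k^3/192+O(k^2)$ generators of length four.
At least $k^3/960-O(k^2)$ of them can be taken to be combinations of quadruple $T$-values.
\item In odd weight $k$, it has $k^4/1920+O(k^3)$ generators of length five.
At least $k^4/14520-O(k^3)$ of them can be taken to be combinations of quintuple $T$-values.
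\end{enumerate}
\end{ex}

Using all depths together, we can now prove \eqref{eq:growth}.

\begin{cor}
For every $\delta>0$, we have $\dim(\calT_k\cap\calZ_k)\geq\exp(k^{1-\delta})$ for all
sufficiently large $k$.
\end{cor}
\begin{proof}
Choose $r\geq2$ with $1/r<\delta$, and put $c=1/\bigl((3^r-1)r!\bigr)$. Given a large $k$, let
$m$ be the least positive integer with $m\equiv r\bmod2$ and $cm^r\geq2k$, and put
$j=\lfloor k/m\rfloor-1$. Then $m=O(k^{1/r})$ and $cm^{r-1}\geq2j$.

By Corollary \ref{cor:main}, the space $\calT_m\cap\calZ_m$ contains $2j$ elements which are
linearly independent modulo products. They are algebraically independent, since $\calH$ is a
graded polynomial algebra. Their products taken $j$ at a time give
$\binom{2j}{j}\geq2^j$ linearly independent elements of $\calT_{jm}\cap\calZ_{jm}$.
We multiply these by $\zeta^\mot(k-jm)$, which is a nonzero element of $\calT\cap\calZ$ by
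\eqref{eq:depth1}. Hence $\dim(\calT_k\cap\calZ_k)\geq2^j$, and $j$ is at least a positive
constant times $k^{1-1/r}$.
\end{proof}

\begin{rem}
Under the period homomorphism, each element of $\calT_k\cap\calZ_k$ becomes an identity between
real multiple zeta values and real $T$-values. The independence statements, on the other hand,
are proved only for the motivic values. Note also what separates our results from
\eqref{eq:conj}. The proportion in \eqref{eq:main} is less than $1$, and the error term prevents
us from deciding whether a given multiple zeta value lies in $\calT$.
\end{rem}

\appendix
\section{Galois conjugates of motivic $T$-values}

If we allow the motivic Galois group to act on the $T$-values, then we obtain not only $\calZ$
but the whole of $\calH$.

\begin{thm}\label{thm:conjugates}
The space $\calH$ is spanned by the elements $\partial_{n_j}\cdots\partial_{n_1}v$, where
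$v\in\calT$, $j\geq0$, and $n_1,\ldots,n_j\geq3$ are odd. In particular, no proper subspace of
$\calH$ which is stable under the motivic Galois group contains $\calT$.
\end{thm}

We begin with two lemmas. The first adjusts the regularization of $\Phi$. Put
\[\Psi\coloneqq\Phi\exp(Le_1),\qquad L\coloneqq\log^\mot2.\]

\begin{lem}\label{lem:Psi}
The coefficients of $\Psi$ span $\calH$, and those of the words in $A$ and $B_1$ alone belong
to $\calT$. Moreover, $\partial_n\Psi=S_n(\Psi)$ for odd $n\geq3$.
\end{lem}
\begin{proof}
A word in $e_0,e_{\pm1}$ which does not end in $e_1$ has the same coefficient in $\Psi$ as in
$\Phi$. These coefficients span $\calH$ by (F1), because the shuffle algebra is generated by
$e_1$ over the span of such words.

The coefficients of $\Psi$ satisfy the shuffle product formula, and its linear part is
$L(e_{-1}+e_1)=-2LB_0$. Thus $A$ and $B_1$ have coefficient zero. The shuffle algebra on $A$ and
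$B_1$ is generated by these two letters over the span of $1$ and the words which begin with $B_1$
and end with $A$. The coefficients of the latter words are the $T^\mot(\bk)$ with $\bk$
admissible. This proves the second assertion.

Finally, put $E=\exp(Le_1)$. For $n\geq3$ we have $\partial_nE=0$ and $D_n(E)=[\sigma_n,E]$, whence
\[S_n(\Phi E)=D_n(\Phi)E+\Phi[\sigma_n,E]+\Phi E\sigma_n=S_n(\Phi)E=\partial_n(\Phi E).\qedhere\]
\end{proof}

For a nonzero homogeneous $Y\in\Q\langle A,B_0,B_1\rangle$, consider the words of least depth
which occur in $Y$. Let $\nu(Y)$ be the least number of letters $B_0$ in such a word.

\begin{lem}\label{lem:lower}
If $\nu(Y)>0$ and $n\geq\deg Y+2$ is odd, then $S_n(Y)\neq0$ and
$\nu\bigl(S_n(Y)\bigr)=\nu(Y)-1$.
\end{lem}
\begin{proof}
Let $d$ be the least depth in $Y$, put $\nu=\nu(Y)$, and let $Y_0$ be the part of $Y$ of
depth $d$ with exactly $\nu$ letters $B_0$. By Lemma \ref{lem:leading}, all words of $S_n(Y)$ have
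depth at least $d+1$, and those of depth $d+1$ are obtained by applying $S_n^0$ to the part of
$Y$ of depth $d$. The only term of \eqref{eq:S0} which lowers the number of letters $B_0$ is the
replacement
\[B_0\longmapsto[s_{n,1},B_1]=(2^n-1)[\ad(A)^{n-1}(B_1),B_1],\]
and it lowers this number by one. So it suffices to show that the sum $Y_1$ of all results of
making this replacement once in $Y_0$ is nonzero.

Order the words of a given length lexicographically, with $A<B_1<B_0$. If the displayed letter
$B_0$ of a word $uB_0v$ is replaced, the largest word of the result is $uB_1B_1A^{n-1}v$.
Since $n-1>\deg Y$, this word has exactly one maximal run of letters $A$ of length at least
$n-1$, and the run starts immediately after $uB_1B_1$. Hence the word determines the pair
$(u,v)$. The largest of these words therefore cannot cancel, and $Y_1\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conjugates}]
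The elements in the theorem span a graded subspace. Suppose that a nonzero linear form
$\lambda\colon\calH_k\to\Q$ vanishes on its part of weight $k$. Write $\Psi_l$ for the part of
$\Psi$ of degree $l$, and put $X=\lambda(\Psi_k)$. By Lemma \ref{lem:Psi}, we have $X\neq0$ and
\[S_{n_1}\cdots S_{n_j}(X)
=\lambda\bigl(\partial_{n_j}\cdots\partial_{n_1}\Psi_{k+n_1+\cdots+n_j}\bigr)\]
for all $j\geq 0$ and all odd $n_1,\ldots,n_j\geq3$. By the same lemma and our assumption on
$\lambda$, every word occurring on the right contains $B_0$. However, $\nu(X)$ applications of
Lemma \ref{lem:lower} produce a nonzero polynomial $Y=S_{n_1}\cdots S_{n_j}(X)$ with $\nu(Y)=0$.
This is a contradiction.
\end{proof}

\begin{thebibliography}{CRR}

\bibitem[Br1]{Br1} F.~Brown, \emph{Mixed Tate motives over $\Z$},
Ann. of Math. \textbf{175} (2012), 949--976.

\bibitem[Br2]{Br2} F.~Brown, \emph{Depth-graded motivic multiple zeta values},
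Compos. Math. \textbf{157} (2021), 529--572.

\bibitem[CRR]{CRR} S.~Charlton, D.~Radchenko and D.~Rudenko,
\emph{Multiple polylogarithms and the Steinberg module}, preprint, 2025.

\bibitem[De]{De} P.~Deligne, \emph{Le groupe fondamental unipotent motivique de
$\mathbf{G}_m-\mu_N$, pour $N=2,3,4,6$ ou $8$},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{112} (2010), 101--141.

\bibitem[DG]{DG} P.~Deligne and A.~B.~Goncharov,
\emph{Groupes fondamentaux motiviques de Tate mixte},
Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005), 1--56.

\bibitem[Di]{Di} L.~E.~Dickson, \emph{A fundamental system of invariants of the general
modular linear group with a solution of the form problem},
Trans. Amer. Math. Soc. \textbf{12} (1911), 75--98.

\bibitem[Gl]{Gl} C.~Glanois, \emph{Motivic unipotent fundamental groupoid of
$\mathbb{G}_m\setminus\mu_N$ and Galois descents},
J. Number Theory \textbf{160} (2016), 334--384.

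\bibitem[Go]{Go} A.~B.~Goncharov, \emph{Galois symmetries of fundamental groupoids and
noncommutative geometry}, Duke Math. J. \textbf{128} (2005), 209--284.

\bibitem[KT]{KT} M.~Kaneko and H.~Tsumura, \emph{On multiple zeta values of level two},
Tsukuba J. Math. \textbf{44} (2020), 213--234.

\bibitem[Mu]{Mu} T.~Murakami, \emph{On Hoffman's $t$-values of maximal height and generators
of multiple zeta values}, Math. Ann. \textbf{382} (2022), 421--458.

\bibitem[XZ1]{XZ1} C.~Xu and J.~Zhao, \emph{Variants of multiple zeta values with even and odd
summation indices}, Math. Z. \textbf{300} (2022), 3109--3142.

\bibitem[XZ2]{XZ2} C.~Xu and J.~Zhao, \emph{Ramified and unramified motivic multiple $t$-, $T$-
and $S$-values}, arXiv:2310.16041.

\end{thebibliography}

\end{document}
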